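\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{defi}[prop]{\bf Definition}
\newtheorem{rema}[prop]{\bf Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cM{\mathcal M}
\def\eps{\varepsilon}
\def\Fix{\operatorname{Fix}}
\def\tr{\operatorname{tr}}
\newcommand{\F}[1]{(\mathrm F_{#1})}
\newcommand{\B}[1]{(\mathrm B_{#1})}

\title{The maximal entropy measure of H\'enon attractors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger proved that a strongly regular H\'enon-like $C^2$-diffeomorphism has a unique measure of maximal entropy, and that this measure is equidistributed on the periodic points, Bernoulli, exponentially mixing, and satisfies the central limit theorem. We give a short proof, based on a coordinate in which the derivative has norm at most $2$ while the entropy is nearly $\log 2$. The construction needs no parameter exclusion. Strong regularity serves only to bound the Lyapunov exponents from below, and we reprove that bound too. The Bernoulli isomorphism is finitary for the topology of the tower; for the topology of the plane we obtain this in one direction only.
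\end{abstract}

\tableofcontents

\section*{Introduction}

On a mixing uniformly hyperbolic attractor, a finite Markov partition reduces the study of the maximal entropy measure to that of a Markov chain. The basic examples of non-uniformly hyperbolic attractors come from the maps
\[f(x,y)=(x^2+a+y,0)+B(x,y).\]
Here a \emph{H\'enon-like diffeomorphism} is a $C^2$-diffeomorphism of this form, where $a>-2$ is close enough to $-2$ and the $C^2$-norm $b$ of $B|[-3,3]^2$ is small enough in terms of $a$. We consider the invariant measures and periodic orbits contained in $[-3,3]^2$. If $B$ is small on the whole plane, there are no others.

\paragraph{Abundance} Benedicks and Carleson \cite{BC} found strange attractors for a set of parameters of positive measure. Berger \cite{Ber1} extended Yoccoz' puzzle \cite{Yoc} to this setting, defined the \emph{strongly regular} maps, and proved that they are abundant.

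\paragraph{Coding} Wang and Young \cite{WY} obtained the existence of a maximal entropy measure for such attractors. Uniqueness and the statistical properties are due to Berger \cite{Ber2}. He builds a tower from the combinatorics of the critical orbits. He then controls the orbits outside it by Pesin theory, a Hausdorff dimension estimate and the Ledrappier--Young formula.

\paragraph{General surface diffeomorphisms} Sarig's coding \cite{Sar} and Yomdin theory have since given existence, finiteness and exponential mixing up to a period, for diffeomorphisms of closed surfaces which are $C^\infty$ or have large entropy \cite{BCS1,Bur2,BCS2}. For uniqueness under transitivity see \cite{BCS1,LT}, and for periodic points in class $C^\infty$ see \cite{Bur1}. None of this theory is used below.

\medskip
We give new proofs of the two theorems of \cite{Ber2}. Put $\chi:=\frac16\log2$.

\begin{thm}\label{A}
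Every ergodic measure of a strongly regular H\'enon-like diffeomorphism has a Lyapunov exponent at least $\chi$.
\end{thm}

\begin{thm}[Main result]\label{Main}
A strongly regular H\'enon-like diffeomorphism has a unique measure of maximal entropy $\nu$. It is equidistributed on the periodic points, exponentially mixing, satisfies the central limit theorem, and is finitarily Bernoulli for the tower topology.
\end{thm}

Theorem \ref{Main} follows at once from Theorem \ref{A} and the next result, which holds for all parameters.

\begin{thm}\label{C}
Every H\'enon-like diffeomorphism satisfies the conclusions of Theorem \ref{Main}, provided one counts only the periodic points with an exponent at least $\chi$. The number of these in $\Fix f^n$ is asymptotic to $e^{nh}$, where $h$ is the entropy of $\nu$.
\end{thm}

The measure $\nu$ is carried by the image $\cO$ of an injective H\"older coding by a countable Markov chain. The \emph{tower topology} on $\cO$ is the one transported by this coding. \emph{Equidistribution} means that the uniform probability on the counted points of $\Fix f^n$ tends weakly to $\nu$. \emph{Exponential mixing} means that $\mathrm{Cov}_\nu(\psi_1,\psi_2\circ f^n)$ decays exponentially for H\"older $\psi_1,\psi_2$, at a rate depending only on their H\"older exponents.\footnote{The definition in \cite{Ber2} allows $\psi_1\in L^\infty$. This cannot be meant literally: by the Banach--Steinhaus theorem it would give $\|\psi_2\circ f^n-\nu(\psi_2)\|_{L^1}\to0$.} The \emph{central limit theorem} says that, for H\"older $\psi$ of mean zero, $n^{-1/2}\sum_{j<n}\psi\circ f^j$ tends in law to a non-degenerate centered Gaussian, unless $\psi=\phi-\phi\circ f$ on $\cO$ with $\phi$ continuous. \emph{Finitarily Bernoulli} means isomorphic to a Bernoulli shift by a map which is a homeomorphism between sets of full measure.

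Two clauses thus involve a topology: the continuity of $\phi$ and the finitary property. We prove both for the tower topology, which is also what the theorems on Markov shifts quoted in \cite{Ber2} provide. For the topology of the plane, it follows that the isomorphism \emph{from} the Bernoulli shift is continuous off a null set. We do not prove this for its inverse, or for $\phi$. In this respect Theorem \ref{Main} falls short of the literal statement of \cite{Ber2}. The passage to the topology of the plane rests there on the claim that the coding is a homeomorphism, and Remark \ref{homeo} shows that this claim is incorrect.

\section*{Structure of the paper}

\paragraph{In Section \ref{s1},} we adapt the classical angular coordinate of the Chebyshev map so that $\|Df\|\le2$. We also recall the facts from \cite{Ber1} needed for Theorem \ref{A}. No result proved in \cite{Ber2} is used.

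\paragraph{In Section \ref{s2},} we cut orbits into hyperbolic branches called \emph{bricks}. The central box and the simplest bricks are those of \cite{Yoc,Ber1}. An orbit whose exponent is near $\log2$ is expanded in the future and contracted in the past from most of its points, by Pliss' argument \cite{Pli}. This use of Pliss times follows Crovisier--Pujals \cite{CP} and Ghezal \cite{Ghe}. In a brick, the conditions on the future and on the past may be witnessed by different points, and this makes the factorization into prime bricks unique. The device is close to the almost returns of Climenhaga--Luzzatto--Pesin \cite{CLP} and to the overlap condition [III] of Climenhaga \cite{Cli}.

\paragraph{In Section \ref{s3},} we show that prime bricks are wide, hence few. As in \cite{Ber2}, the ergodic properties are then read on a graph made of loops.

\paragraph{In Section \ref{s4},} we show that the remaining periodic points are well separated, hence few. This completes the proof of Theorem \ref{C}.

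\paragraph{In Appendices \ref{appA} and \ref{appB},} one cone estimate gives both the geometry of the bricks and Theorem \ref{A}. For the latter we use long contracted curves, an idea of \cite{BC}, to show that every ergodic measure attracts a point of the unstable manifold of a fixed point.

\paragraph{Open question} Is $\nu$ finitarily Bernoulli for the topology of the plane? This is not a formal consequence of Theorem \ref{Main}, since a finitary factor of a Bernoulli shift need not be finitarily Bernoulli \cite{Gab}.

\section{H\'enon-like maps and strong regularity}\label{s1}

\subsection{An angular coordinate}
Write the positive fixed point of $x\mapsto x^2+a$ as $\beta=2\cos^2\tau$, with $\tau>0$ small. Put
\[\gamma=10^{-3},\quad M=\lceil\log_2(1/\tau)\rceil,\quad m=\lfloor 4M/5\rfloor,\quad N=3M,\quad \eta=\tau^{2/3},\quad q=2e^{-\eta}.\]
We use the coordinates $(x,y)=(\beta\cos u,\sqrt b\,v)$ and their Euclidean metric on the rectangle $Q:=[\tau,\pi-\tau]\times[-1,1]$, whose diameter is less than $4$. There $f$ is $\eps$-close in $C^2$ to $(u,v)\mapsto(g(u),0)$, where
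\[g(u)=2\arcsin(\cos\tau\sin u),\qquad g'(u)=\frac{2\cos u}{\sqrt{\cos^2u+\tan^2\tau}}.\]
As $\eps\to0$ with $b$, we may take $\eps$ and $\theta:=\sqrt\eps$ smaller than any given function of $\tau$.

The function $g$ is concave and symmetric about $\pi/2$, with $|g'|\le2\cos\tau$ and $|g''|\le2/\tau$. It sends $[\tau,\pi-\tau]$ into $[1.9\tau,\pi-2\tau]$. Thus $f(Q)\subset\operatorname{int}Q$, and we put $K:=\bigcap_{n\ge0}f^n(Q)$. A full orbit in $[-3,3]^2$ which misses $Q$ has $|x|>1.9$ at all times, hence $x>1.9$ at all times. In that region $x$ is expanded and $y$ is contracted, so the only such orbit is the saddle $A'\approx(2,0)$. By Poincar\'e recurrence, every other ergodic measure $\mu$ is carried by $K$. We denote its largest exponent by $\lambda(\mu)$.

On $Q$, the derivative $Df$ belongs to the convex set $\cM$ of matrices of norm at most $2$ whose second row and second column have norm at most $\eps$. Let $\angle$ denote the sine of the angle between two lines; it is a distance. For $L\in\cM$ and a unit vector $e$,
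\begin{equation}\label{mat}
|\det L|\le2\eps,\qquad \angle(Le,\partial_u)\le\eps/|Le|.
\end{equation}
A vector $\xi$ is \emph{horizontal} if $\angle(\xi,\partial_u)\le\gamma/2$. Also,
\begin{equation}\label{lip}
\|Df(z)-Df(z')\|\le\tfrac2\tau|u(z)-u(z')|+\eps|z-z'|\le\tfrac3\tau|z-z'|.
\end{equation}

\subsection{The central box}
The fixed point $\alpha\approx2\pi/3$ of $g$ continues to a saddle $A$ of $f$. By the stable manifold theorem, the preimage in $Q$ of its local stable manifold consists of two curves, $C^2$-close to $\{u=\alpha\}$ and $\{u=\pi-\alpha\}$. We straighten them by a change of coordinates which tends to the identity in $C^2$ as $b\to0$. This preserves all of the above. With
\[I:=(\pi-\alpha,\alpha),\qquad Y:=I\times[-1,1],\qquad W:=\partial I\times[-1,1],\]
we then have $f(W)\subset W\subset W^s(A)$, and $u(f(z))>\alpha$ if and only if $z\in Y$. The \emph{critical zone} is
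\[Z:=\{z\in Y:\ f^j(z)\notin\overline Y\text{ for }1\le j\le m\}.\]

\begin{lemm}\label{zone}
(a) Among any $N$ consecutive points of an orbit in $Q$, one lies in $\overline Y$.

(b) We have $|g'(u)|>2-\gamma^2/4$ on $Q\setminus Z$, and $\|Df\|\le2e^{-\sqrt\tau}$ on $Z$.

(c) For $2\le n\le m$, on each side of $\{u=\pi/2\}$ there is a point of $Y$ whose first return to $\overline Y$ occurs at time $n$ and lies in $Y$.
\end{lemm}
\begin{proof}
Put $d=\min(u,\pi-u)\ge\tau$. Off $Y$ we have $1.99\,d\le u\circ f\le\min(\alpha,2d)$. So if the points $z_1,\dots,z_k$ of an orbit avoid $\overline Y$, then $z_2,\dots,z_k$ lie to its left, and
\[1.99^k\,d(z_1)\le u(z_{k+1})\le\min(\alpha,2^kd(z_1)).\]
This gives (a). Assertion (b) is clear off $Y$. For $z\in Y$ put $s=|u(z)-\pi/2|$, so that $|d(f(z))-2s|\le3\tau$. The inequalities above give $s\ge\tau^{4/5}/5$ if $z\notin Z$, and $s\le\tau^{0.79}$ if $z\in Z$. Now (b) follows from $4/g'^2=1+\tan^2\tau/\sin^2s$.

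For (c), pull $\pi/2$ back $n-1$ times by the increasing branch of $g$. These preimages lie to the left of $\overline I$, and the last one is some $t\ge2^{-n}\pi>2\tau$. Take the two points $(u,0)$ with $g(u)=\pi-t$.
\end{proof}

By (b), horizontal vectors are expanded by at least $1.99$ off $Z$. Moreover $Q\setminus Z$ is covered by the relative interiors of the disjoint rectangles $Q_\pm:=Q\cap\{\pm g'(u)\ge2-\gamma^2/2\}$. On each of them $Df$ varies by at most $\gamma^2$.

\subsection{Strongly regular maps}
A strongly regular map comes with a family of nearly horizontal curves. One of them is a half local unstable manifold $S$ of $A$, which crosses $Y$. Each curve carries arcs called \emph{simple} and \emph{parabolic}, and each such arc has an \emph{order} $n\ge1$. We need only four facts from \cite{Ber1}, all recalled with the definition in \cite[\S1.2]{Ber2}.
\begin{itemize}
\item[(S1)] These arcs have their endpoints in $W^s(A)$. They cover the curve, except for points which have an iterate on one of the so-called \emph{common stable manifolds}.
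\item[(S2)] Suppose that a non-trivial arc of $S$ passes through finitely many of these arcs in succession, being iterated each time by the order. Then its image lies again on a curve of the family.
\item[(S3)] The vectors tangent to an arc of order $n$ are expanded by at least $e^{\chi n}$ under $Df^n$.
\item[(S4)] At each point of a common stable manifold, $\|Df^n\|\ge e^{\chi n}$ for infinitely many $n$.
\end{itemize}
The first two come from the definition, namely from conditions $(SR_1)$ and $(SR_3)$. The last two are contained in \cite[Prop.~1.7 and 4.1]{Ber1} and \cite[Prop.~3.6]{Ber1} respectively, in the numbering used by \cite{Ber2}.

\begin{prop}\label{Wu}
If $f$ is strongly regular, then $\limsup\frac1n\log\|Df^n(z)\|\ge\chi$ for every $z\in W^u(A)$. Moreover $W^u(A)$ contains a compact arc $\Gamma$ joining $\{u\le1/2\}$ to $\{u\ge5/2\}$.
\end{prop}
\begin{proof}
The limit superior is constant along orbits and the unstable eigenvalue of $A$ is negative, so we may assume $z\in S$. On $W^s(A)$ the limit is the exponent of $A$, which is close to $\log2$. If the orbit meets a common stable manifold, use (S4). Otherwise, by (S1), $z$ is interior to a simple or parabolic arc. By (S2) and (S1) so is its image, and so on forever. Then (S3) applies. To obtain $\Gamma$, join the first two images of a point of $S\cap\{u=\pi/2\}$.
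\end{proof}

Strong regularity will not be assumed again until Appendix \ref{appB}.

\section{Bricks and factorization of orbits}\label{s2}

\subsection{Pieces}
A \emph{segment} of length $n\ge1$ is a sequence $(z_j,e_j)_{0\le j\le n}$ of points of $Q$ and unit vectors such that $z_{j+1}=f(z_j)$ and $Df(z_j)e_j=\rho_je_{j+1}$, with $0<\rho_j\le2$. Put $D_{j,k}:=\rho_j\cdots\rho_{k-1}$ and $D_{j,j}:=1$.

A \emph{return} is a segment such that $z_0,z_n\in Y$ and $e_0$ is horizontal. Its \emph{piece}, of \emph{order} $n$, is the connected component $C$ of $z_0$ in $Q\cap f^{-n}(Y)$. We say that the return lies in $C$. Since $f(W)\subset W$, the connected sets $f^j(C)$, $j\le n$, miss $W$. Hence all the points of $C$ visit $Y$ at the same times $j\le n$, and $Z$ at the same times $j<n$. If $s<t\le n$ are times of visit to $Y$, then $f^s(C)$ is contained in one piece of order $t-s$.

We consider a forward and a backward condition on a return:
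\begin{itemize}
\item[$\F\kappa$] $D_{0,k}\ge\kappa^k$ for $0\le k\le n$.
\item[$\B\kappa$] $D_{k,n}\ge\kappa^{n-k}$ for $0\le k\le n$, and $z_j\notin Z$ for $\max(0,n-N)\le j<n$.
\end{itemize}
The following is proved in Appendix \ref{appA}.

\begin{prop}\label{geo}
Let $C$ be the piece of a return satisfying $\F{1.8}$ and $\B{1.8}$.

(i) The map $\Phi_C:=(u\circ f^n,v)$ is a homeomorphism from $C$ onto $Y$ and from $\overline C$ onto $\overline Y$.

(ii) Any two returns in $C$ satisfy $\rho'_j\ge0.99\,\rho''_j$ for $0\le j<n$, and $\angle(e'_j,e''_j)\le18\gamma^2$ for $1\le j\le n$.

(iii) Let $\xi_j=f^j(z')-f^j(z'')$, with $z'\ne z''$ in $\overline C$. For each $1\le j\le n$,
\[\text{either}\quad|\xi_j|\le\theta^j|\xi_0|,\qquad\text{or}\quad\xi_n\text{ is horizontal and }|\xi_j|\le1.79^{\,j-n}|\xi_n|.\]
If $\xi_0$ is horizontal, the second alternative holds for all $0\le j\le n$.
\end{prop}

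\subsection{Bricks}
\begin{defi}
A return \emph{starts well} if it satisfies $\F{1.8}$ and some return in its piece satisfies $\F{1.9}$. It \emph{ends well} if it satisfies $\B{1.8}$ and some return in its piece satisfies $\B{1.9}$. A \emph{brick} is the piece of a return which starts well and ends well.
\end{defi}

By Proposition \ref{geo}(ii), every return in a brick starts well and ends well.

\begin{lemm}\label{cut}
Consider a return in a brick of order $n$, and a time $0<t<n$ such that $z_t\in Y$ and $\rho_{t-1}\ge1$. Then its restriction to $[0,t]$ starts well, and its restriction to $[t,n]$ ends well.
\end{lemm}
\begin{proof}
By \eqref{mat}, $\angle(e_t,\partial_u)\le\eps$. By Proposition \ref{geo}(ii), every return in the brick is therefore horizontal at time $t$. So it restricts to two returns, whose pieces do not depend on it. Finally, $\F\kappa$ passes to the first restriction and $\B\kappa$ to the second.
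\end{proof}

A \emph{factorization} of an orbit $(z_j)_{j\in\Z}$ in $K$ is a set $T\subset\Z$, unbounded above and below, such that $z_s$ lies in a brick of order $t-s$ whenever $s<t$ are consecutive in $T$. Let $\cO$ be the set of points whose orbit has a factorization. It misses $W^s(A)$. A brick of order $n$ is \emph{prime} if the orbit of its points between times $0$ and $n$ cannot be cut in this way into two or more bricks. By the nesting of pieces, this does not depend on the point chosen.

\begin{prop}\label{unique}
Every orbit in $\cO$ has exactly one factorization into prime bricks.
\end{prop}
\begin{proof}
Existence follows by cutting as long as possible. Let $T$ be a factorization. Push $\partial_u$ forward from a time $s\in T$. By $\B{1.8}$ and \eqref{mat}, it is horizontal at all later times of $T$. Letting $s\to-\infty$ along a subsequence, we get an invariant field of directions $(e_j)_{j\in\Z}$ which is horizontal on $T$. By $\B{1.8}$, $|Df^{-k}(z_0)e_0|\to0$. Since $|\det Df^{-k}(z_0)|\to\infty$, only one direction has this property.

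So a second factorization $T'$ gives the same field, and $\rho_{t-1}\ge1.8$ for all $t\in T\cup T'$. Let $s<t$ be consecutive in $T\cup T'$. Then $[s,t]$ is an initial part of an interval of $T$ or $T'$, and it is also a final part of such an interval. By Lemma \ref{cut}, the return on $[s,t]$ starts well and ends well. Hence $T\cup T'$ is a factorization. If $T$ and $T'$ consist of prime bricks, this forces $T=T\cup T'=T'$.
\end{proof}

\subsection{Orbits with a large exponent}
\begin{prop}\label{pliss}
(a) On a prime brick of order $n>4N$, we have $|Df^n\partial_u|<q^n$.

(b) Every ergodic measure $\mu\ne\delta_A$ on $K$ with $\lambda(\mu)\ge\log q$ is carried by $\cO$.
\end{prop}
\begin{proof}
Along a finite or infinite segment, put $\varphi_j:=\log(2/\rho_j)\ge0$. Call a time $t$ \emph{bad} if the mean of $\varphi$ exceeds $1/20$ on some interval $[t,k)$ or $[k,t)$, or if $z_j\in Z$ for some $j\in[t-N,t)$. As $2e^{-1/20}>1.9$, a return which starts (resp.\ ends) at a time which is not bad satisfies $\F{1.9}$ (resp.\ $\B{1.9}$).

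(a) Suppose that a return in the brick has $D_{0,n}\ge q^n$, that is, $\sum\varphi_j\le\eta n$. Scanning from the left, we cover the bad times of the first kind by disjoint intervals of mean greater than $1/20$. So there are at most $20\eta n$ of them, and likewise for the second kind. By Lemma \ref{zone}(b), there are at most $\eta n/\sqrt\tau$ visits to $Z$. The number of bad times is thus at most
\[(40+N/\sqrt\tau)\,\eta n\le n/(2N).\]
By Lemma \ref{zone}(a), at least $n/N-2$ times in $(0,n)$ are visits to $Y$, so one of them is not bad. By Lemma \ref{cut}, it cuts the return into two returns which both start well and end well. So the brick is not prime.

(b) Take $e_j$ in the Oseledets unstable direction, so that $\int\varphi\,d\mu\le\eta$. The same count, with the maximal ergodic inequality for $f$ and $f^{-1}$, shows that time $0$ is bad with probability at most $1/(2N)$. Also $\mu(W)=0$, so $\mu(Y)\ge1/N$. Hence, along almost every orbit, the visits to $Y$ which are not bad form a set unbounded on both sides. At these times $e_t$ is horizontal by \eqref{mat}, so they form a factorization.
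\end{proof}

\section{The tower on $\cO$}\label{s3}

\subsection{Counting the prime bricks}
Let $a_n$ be the number of prime bricks of order $n$.

\begin{prop}\label{count}
We have $a_n=O(q^n)$, and $a_n\ge2$ for $2\le n\le m$.
\end{prop}
\begin{proof}
The bricks of order $n$ cut $I\times\{0\}$ in disjoint intervals, each mapped onto $I$ by $u\circ f^n$. So $a_n\le2^n$ for all $n$, and $a_n\le q^n$ for $n>4N$ by Proposition \ref{pliss}(a).

The two points of Lemma \ref{zone}(c), with the vector $\partial_u$, give returns which avoid $Z$ before time $n$. They have all $\rho_j\ge1.99$ and no intermediate visit to $Y$, so their pieces are prime bricks. These pieces are connected and miss $Z$, so one lies in $Q_+$ and the other in $Q_-$.
\end{proof}

The series $\sum a_ne^{-sn}$ converges for $s>\log q$. At $s=\log2-\eta/2$ it is at least $e^\eta(1-2^{1-m})$, which exceeds $1$ because $2^{-m}=O(\tau^{4/5})$. So there is a unique $h$ such that
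\begin{equation}\label{h}
\sum_na_ne^{-hn}=1,\qquad\text{and}\qquad h>\log q+\eta/2.
\end{equation}

\subsection{The coding}
Consider the graph made of a vertex $o$ and, for each prime brick $C$, of a loop at $o$ whose length is the order $n_C\ge2$ of $C$. Let $\sigma$ be the shift on its space $\Sigma$ of bi-infinite paths, with the usual metric.

\begin{prop}\label{coding}
There is a H\"older map $\iota\colon\Sigma\to K$ with $\iota\circ\sigma=f\circ\iota$, which restricts to a bijection from $\Sigma':=\Sigma\setminus\iota^{-1}(W^s(A))$ onto $\cO$.
\end{prop}
\begin{proof}
Let a path $\omega$ run through the loops $(C_i)_{i\in\Z}$, starting them at the times $t_i$. We look for an orbit with $z_{t_i}\in\overline{C_i}$. Given $(u_i,v_i)_i\in\overline Y^{\Z}$, put $\zeta_i=\Phi_{C_i}^{-1}(u_{i+1},v_i)$. Replace each $u_i$ by $u(\zeta_i)$ and each $v_{i+1}$ by $v(f^{n_{C_i}}(\zeta_i))$. This continuous self-map of $\overline Y^{\Z}$ has a fixed point by the Schauder--Tychonoff theorem, and a fixed point is such an orbit.

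Let $\xi_j$ be the difference of two distinct orbits which follow the same closed bricks from time $s$ to time $t$, and let $s<j\le t$. If the second alternative of Proposition \ref{geo}(iii) holds at some time, it holds throughout all the later bricks. If it holds at $j$, we get $|\xi_j|\le4\cdot1.79^{\,j-t}$. If not, the first alternative holds at $j$ and at the end of each earlier brick, so $|\xi_j|\le4\theta^{j-s}$. Hence the orbit is unique and $\iota(\omega):=z_0$ is H\"older.

For $\omega\in\Sigma'$ we have $z_{t_i}\in C_i$, since $\overline{C_i}\setminus C_i\subset W^s(A)$. So $\omega$ is a prime factorization of its orbit, and Proposition \ref{unique} concludes.
\end{proof}

By the Lusin--Souslin theorem, $\cO$ is a Borel set and $\iota|\Sigma'$ is a Borel isomorphism onto it.

\begin{rema}\label{homeo}
Such a coding need not have a continuous inverse. The coding $i$ of \cite{Ber2} does not, contrary to what is claimed in \S3.4 there. In the notation of that paper, let $z\in R$ be the periodic point whose itinerary repeats a simple symbol other than $\mathfrak s_-$. After $k$ symbols of its future, insert a parabolic symbol whose order is so large that the regularity condition $(\dag)$ fails, and continue with simple symbols. The resulting point $z^k$ is not in $R$. It is in the orbit of $R$, because $(\dag)$ holds when the itinerary is read from far enough in the past. As $z^k\to z$, the set $R$ is not open in its orbit, although $i^{-1}(R)$ is open. The argument of \cite{Ber2} shows that cylinders have closed images, which is not enough on an infinite alphabet.
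\end{rema}

\subsection{The Markov chain}
Consider the chain which, from $o$, enters the loop $C$ with probability $p_C:=e^{-hn_C}$. By Proposition \ref{count} and \eqref{h}, it is aperiodic and its return time to $o$ has an exponential tail. Its stationary law $\hat\nu$ on $\Sigma$ has full support. The following properties are classical; we include the short arguments.

\begin{prop}\label{chain}
(a) The measure $\hat\nu$ has entropy $h$, and every other invariant probability has smaller entropy.

(b) We have $\#\Fix\sigma^n\sim e^{hn}$, and these points equidistribute to $\hat\nu$.

(c) Bounded H\"older functions mix exponentially and satisfy the central limit theorem.

(d) The measure $\hat\nu$ is finitarily Bernoulli.
\end{prop}
\begin{proof}
(a) Induce an invariant probability $\hat\mu$ on $[o]$. Let $(p'_C)$ be the law of the first loop and $\bar n$ its mean length, which is finite by Kac's formula. By Abramov's formula,
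\[\bar n\,h_{\hat\mu}\le-\sum p'_C\log p'_C\le-\sum p'_C\log p_C=\bar n\,h.\]
Equality holds exactly when the loops are independent with law $(p_C)$.

(b) Let $P^k$ be the $k$-step transition matrix and $R_k=P^k_{oo}$, with $R_k=0$ for $k<0$. Then $\sum R_ks^k=1/(1-\sum p_Cs^{n_C})$. The denominator is holomorphic near the closed unit disc, where its only zero is the simple zero $s=1$. So $R_k\to\hat\nu[o]$ exponentially fast. For the $i$-th inner vertex $c$ of a loop $C$ and $k\ge1$,
\begin{equation}\label{renewal}
P^k_{oc}=p_CR_{k-i},\qquad P^k_{cc}=p_CR_{k-n_C},\qquad\hat\nu[c]=p_C\,\hat\nu[o].
\end{equation}
Every closed path of length $n$ has probability $e^{-hn}$. Hence $e^{-hn}\#\Fix\sigma^n=\tr P^n$, which tends to $1$ by dominated convergence. Likewise $e^{-hn}\#(\Fix\sigma^n\cap[c_0\dots c_k])$ equals $P_{c_0c_1}\cdots P_{c_{k-1}c_k}P^{n-k}_{c_kc_0}$, which tends to $\hat\nu[c_0\dots c_k]$.

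(c) The loops longer than $k/3$ have exponentially small total mass. From any other loop, the chain reaches $o$ within $k/3$ steps. So by \eqref{renewal}, $\sum_{c,c'}\hat\nu[c]\,|P^k_{cc'}-\hat\nu[c']|$ is exponentially small, and the chain is strongly mixing at an exponential rate. A H\"older function is uniformly and exponentially well approximated by functions of the coordinates in $[-k,k]$. This gives exponential mixing.

Now use \cite[Thm.~18.6.3]{IL}. It concerns a bounded centered functional $\psi$ of a stationary process with summable strong mixing coefficients, whose $L^1$-distances to its conditional expectations on $[-k,k]$ are summable. It gives the central limit theorem with variance $\varsigma^2=\sum_{j\in\Z}\mathrm{Cov}(\psi,\psi\circ\sigma^j)$, provided $\varsigma\ne0$.

Suppose $\varsigma=0$. By exponential mixing, the Birkhoff sums of $\psi$ are bounded in $L^2$. A weak limit $\phi$ of their Ces\`aro means satisfies $\psi=\phi-\phi\circ\sigma$ almost everywhere. Take a compact set of measure greater than $1/2$ on which $\phi$ is continuous. Any two typical paths visit it simultaneously infinitely often, in both directions of time. Summing the equation up to such times shows that $|\phi(\omega)-\phi(\omega')|$ is exponentially small in $k$ for typical paths which agree on $[-k,\infty)$ or on $(-\infty,k]$. For almost every pair agreeing on $[-k,k]$, the path with the past of one and the future of the other is typical, by the Markov property. So $\phi$ has a continuous version, for which the equation holds everywhere.

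(d) This is Rudolph's theorem \cite{Rud}: a mixing countable Markov chain of finite entropy with exponentially decaying return times is finitarily isomorphic to a Bernoulli shift.
\end{proof}

\section{Exceptional periodic points}\label{s4}

\subsection{Periodic points with a smaller exponent}
\begin{prop}\label{per}
The number of points of $K\cap\Fix f^n$ whose largest exponent lies in $[\eta,\log q]$ is $o(e^{hn})$.
\end{prop}
\begin{proof}
Put $\delta=\eta/20$, $k=\lceil\delta n\rceil$ and $G=2^{k+1}$. We may assume $(2\eps)^\delta\le1/4$.

\emph{Choice of a point on the orbit.} Take such an orbit $(p_j)$, with exponent $\lambda$ and unit unstable vectors $e_j$. The sequence $e^{-\lambda j}|Df^j(p_0)e_0|$ is periodic. Shift time so that it is maximal at $j=0$, and put $z=p_{-k}$. Then $|Df^k(z)e_{-k}|\ge1$. By the bound on the determinant, $Df^k(z)$ sends a unit vector to one whose components along $e_0$ and $e_0^\perp$ are at most $2^k$ and $(2\eps)^k\le2^{-n}$. Consequently
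\[\|Df^j(z)\|\le Ge^{\lambda j}\qquad(0\le j\le n).\]

\emph{This point is isolated.} Suppose that $z'\ne z$ is in $K\cap\Fix f^n$ and that $|z'-z|\le r:=\tau/(48\,G^2nq^n)$. Let $L_j\in\cM$ be the mean of $Df$ on the straight line from $f^j(z)$ to $f^j(z')$, and let $\Pi_j=L_{j-1}\cdots L_0$. Then $f^j(z')-f^j(z)=\Pi_j(z'-z)$. We claim that $\|\Pi_j-Df^j(z)\|\le e^{\lambda j}/8$ for $j\le n$. If this holds for all $i<j$, then $\|\Pi_i\|\le2Ge^{\lambda i}$. Telescoping and \eqref{lip} then give
\[\|\Pi_j-Df^j(z)\|\le\sum_{i<j}2^{j-1-i}\,\frac{3r}\tau\,\|\Pi_i\|^2
\le\frac{6G^2r}\tau\,e^{\lambda j}\sum_{i<j}(2e^{-\lambda})^{j-i}e^{\lambda i}\le\frac{e^{\lambda j}}8,\]
because $2e^{-\lambda}\le q$ and $e^\lambda\le q$. Thus $|\tr\Pi_n|\ge\frac34e^{\lambda n}-1>2$ for large $n$. But $\Pi_n$ fixes $z'-z$ and $|\det\Pi_n|<1$, a contradiction.

\emph{Counting.} The part in $Q$ of a square of side $s$ is mapped into a $3s\times2\eps s$ rectangle, which is covered by at most $2/\eps$ squares of side $2\eps s$. So for each $i$, the set $K$ is covered by at most $(2/\eps)^i\le(2\eps)^{-(1+\delta)i}$ squares of side $4(2\eps)^i$. An $r$-separated subset of $K$ therefore has $O(r^{-1-\delta})$ points. The number we want is $O(nr^{-1-\delta})$. Its exponential growth rate is at most $\log q+3\delta$, which is less than $h$ by \eqref{h}.
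\end{proof}

\subsection{Proof of Theorem \ref{C}}
The measure $\nu:=\iota_*\hat\nu$ is ergodic. It is not $\delta_A$, since it charges both $Q_+$ and $Q_-$ by the proof of Proposition \ref{count}. So $\nu(W^s(A))=0$ and $\hat\nu(\Sigma')=1$. Hence $\iota$ is an isomorphism, $\nu$ has entropy $h$, and properties (c) and (d) of Proposition \ref{chain} pass to $\nu$.

Let $\mu$ be ergodic with entropy $h_\mu\ge h$. Ruelle's inequality $h_\mu\le\max(\lambda(\mu),0)$ \cite{Rue} gives $\lambda(\mu)>\log q$. By Proposition \ref{pliss}(b), $\mu$ is carried by $\cO$, so it lifts to $\Sigma'$ with the same entropy. By Proposition \ref{chain}(a), $\mu=\nu$. By ergodic decomposition, $\nu$ is the unique measure of maximal entropy.

The periodic paths outside $\Sigma'$ lie in the closed $\hat\nu$-null set $\iota^{-1}(A)$, so their proportion tends to $0$ by Proposition \ref{chain}(b). Thus $\#(\cO\cap\Fix f^n)\sim e^{hn}$, and these points equidistribute to $\nu$. Their exponents are at least $\log1.8>\chi$. By Proposition \ref{pliss}(b), every other periodic point except $A$ and $A'$ has exponent less than $\log q$. Those with exponent at least $\chi$ are negligible by Proposition \ref{per}. \qed

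\appendix

\section{Proofs on the geometry of the pieces}\label{appA}

Given a segment of length $n$, we measure the worst loss of expansion after time $j$ by
\[w_j:=\min_{j\le k\le n}2^{k-j}D_{j,k}.\]
Then $w_j\le1$ and $w_j\le2\rho_jw_{j+1}\le4w_{j+1}$. In the next two lemmas we assume that
\begin{equation}\label{standing}
w_0\ge4^{-N}\qquad\text{and}\qquad\angle(\partial_u,e_0)\le\gamma w_0^2.
\end{equation}

\begin{lemm}\label{cone}
Let $L_j\in\cM$ satisfy $\|L_j-Df(z_j)\|\le\gamma^2w_j^2$ for $0\le j<n$, and let $\xi_{j+1}=L_j\xi_j$.

(a) If $\angle(\xi_j,e_j)\le\gamma w_j^2$, then $|\xi_{j+1}|/(\rho_j|\xi_j|)\in[1-5\gamma,1+5\gamma]$ and $\angle(\xi_{j+1},e_{j+1})\le9\gamma^2w_{j+1}^2$.

(b) If $j\ge1$ and $|\xi_j|>\theta^j|\xi_0|$, then $\angle(\xi_j,e_j)\le10\gamma^2w_j^2$.

(c) The $u$-component of $\xi_0$ has modulus at most $2(|\xi_1|+\eps|\xi_0|)/\rho_0$.
\end{lemm}
\begin{proof}
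(a) Normalize $\xi_j$ to a unit vector with $|\xi_j-e_j|\le1.01\gamma w_j^2$. Then $|\xi_{j+1}-\rho_je_{j+1}|\le2.03\gamma w_j^2\le5\gamma\rho_j$. Moreover
\[|\xi_{j+1}\wedge e_{j+1}|\le\frac{|\det Df(z_j)|}{\rho_j}\,\gamma w_j^2+\gamma^2w_j^2\le8(\eps\gamma+\gamma^2)\rho_jw_{j+1}^2.\]

(b) Let $\zeta_j=L_{j-1}\cdots L_0e_0$. By (a), $\angle(\zeta_j,e_j)\le9\gamma^2w_j^2$ and $|\zeta_j|\ge3^{-j}w_0$. If $\angle(\xi_j,e_j)>10\gamma^2w_j^2$, then
\[\gamma^2w_j^2\,|\xi_j||\zeta_j|\le|\xi_j\wedge\zeta_j|\le(2\eps)^j|\xi_0|.\]
As $w_j\ge4^{-j}w_0$, this gives $|\xi_j|\le\gamma^{-2}w_0^{-3}(96\eps)^j|\xi_0|\le\theta^j|\xi_0|$.

(c) We have $|L_0\partial_v|\le\eps$, and $|L_0\partial_u|\ge\rho_0/2$ by (a).
\end{proof}

A \emph{tube} around the segment is a set $\cT=\bigcap_{0\le j<n}f^{-j}(V_j)$, where $V_j\subset Q$ is compact and convex, contains $z_j$, and $\|Df-Df(z_j)\|\le\gamma^2w_j^2$ on $V_j$. Lemma \ref{cone} applies to the tangent vectors at a point of $\cT$. It also applies to the difference of two orbits starting in $\cT$, with $L_j$ the mean of $Df$ between them.

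Put $r_j:=\tau\gamma^2w_j^2/4$. The \emph{standard} $V_j$ is the part in $Q$ of the disc of radius $r_j$ about $z_j$ if $j\ge1$, and of the strip $\{|u-u(z_0)|\le r_0\}$ if $j=0$. It is admissible by \eqref{lip}. Note that $4\theta^j<r_j$ for $j\ge1$.

\begin{lemm}\label{tube}
Let $\ell$ be the scalar product with a unit vector $e$ such that $\angle(e,e_n)\le1/2$. Let $J\ni\ell(z_n)$ be a bounded interval, possibly a point. Let $C$ be the component of $z_0$ in $\{z\in Q:\ell(f^n(z))\in J\}$. Suppose that $C\cap\cT$ lies in the interior of $\cT$ relative to $\R\times[-1,1]$. Then $\overline C\subset\cT$, and $\Phi:=(\ell\circ f^n,v)$ is a homeomorphism from $C$ onto $J\times[-1,1]$ and from $\overline C$ onto $\overline J\times[-1,1]$.
\end{lemm}
\begin{proof}
The set $C\cap\cT$ is non-empty, open and closed in $C$. So $\overline C\subset\cT$. By Lemma \ref{cone}(a), $\ell(\xi_n)\ne0$ whenever $\xi_0$ is a non-zero multiple of $\partial_u$. Applied to differences, this shows that $\Phi$ is injective on $\cT$. Applied to tangent vectors, it shows that $\Phi$ is a local diffeomorphism there. As $\Phi$ preserves $v$, the set $\Phi(C)$ is open in $J\times[-1,1]$. It is also closed there, being the trace of the compact set $\Phi(\overline C)$. The lemma follows.
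\end{proof}

\begin{proof}[Proof of Proposition \ref{geo}]
By $\F{1.8}$ we have $w_0=1$, so \eqref{standing} holds. By $\B{1.8}$ and $\rho_i\le2$, we have $D_{j,k}\ge0.9^{n-j}$ for all $j\le k\le n$. In particular $w_j$ and $\rho_j$ are at least $0.9^{n-j}$.

For $j\ge n-N$, the vector $e_j$ is therefore horizontal, by \eqref{mat} if $j\ge1$ and by assumption if $j=0$. If moreover $j<n$, then $z_j\notin Z$ and so $\rho_j\ge1.99$. Thus $w_j=1$ at these times, and we may take for $V_j$ the rectangle $Q_\pm$ containing $z_j$. For $j<n-N$ we take the standard $V_j$.

Since $\angle(e_n,\partial_u)\le\eps$ and $1.8(1-5\gamma)>1.79$, Lemma \ref{cone} gives (ii) and (iii) for points of this tube $\cT$. It remains to check the hypothesis of Lemma \ref{tube}, with $\ell=u$ and $J=I$.

Let $z'\in C\cap\cT$ and $\xi_j=f^j(z')-z_j$. For $n-N\le j<n$, the point $f^j(z')$ is not in $Z$, so it is interior to $V_j$. For $1\le j\le n-N$, (iii) gives
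\[|\xi_j|\le4\max(\theta^j,1.79^{\,j-n})<r_j,\]
because $(1.79\cdot0.9^2)^N\ge3^M$ is much larger than $1/(\tau\gamma^2)$. Finally, if $n>N$, then $|\xi_1|\le4\cdot1.79^{-N}$, and Lemma \ref{cone}(c) gives $|u(z')-u(z_0)|<r_0$.
\end{proof}

\section{Proof of the lower bound on the Lyapunov exponents}\label{appB}

Let $f$ be strongly regular, and let $\Gamma$ be the arc of Proposition \ref{Wu}.

\begin{lemm}\label{stable}
Consider a segment of length $n>N$ with $w_0=1$. Let $t\le N$ be its first positive time in $\overline Y$. Then some $z'\in\Gamma$ satisfies $|f^j(z')-z_{t+j}|\le4\theta^j$ for $0\le j\le n-t$.
\end{lemm}
\begin{proof}
Both $w_t$ and $\rho_{t-1}\ge w_{t-1}/2$ are at least $4^{-N}$. By \eqref{mat}, the restriction of the segment to $[t,n]$ satisfies \eqref{standing}. Index it from $0$, and call its length $n$ again. Take the standard tube, $e=e_n$ and $J=\{\ell(z_n)\}$.

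For $z'\in C\cap\cT$, put $\xi_j=f^j(z')-z_j$. Then $\xi_n\perp e_n$, so Lemma \ref{cone}(a) and (b) force $|\xi_j|\le4\theta^j<r_j$ for $j\ge1$. By Lemma \ref{cone}(c) and $\rho_0\ge w_0/2$, also $|u(z')-u(z_0)|<r_0$. So Lemma \ref{tube} applies. It shows that $C\subset\cT$ is an arc joining the top of $Q$ to its bottom, inside the thin strip $V_0$. This arc meets $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The exponent of $A'$ is close to $\log4$, so let $\mu$ be an ergodic measure on $K$. It suffices to find $z'\in\Gamma$ whose empirical measures tend to $\mu$. Indeed, Proposition \ref{Wu} and submultiplicativity then give
\[\chi\le\limsup_n\frac1n\log\|Df^n(z')\|\le\inf_k\frac1k\int\log\|Df^k\|\,d\mu=\lambda(\mu).\]

Suppose $\lambda(\mu)\ge0$. Take a typical point and a vector with exponent $\lambda(\mu)$. Then $2^kD_{0,k}\to\infty$, so this sequence has a minimum. All the segments starting at that time have $w_0=1$. By Lemma \ref{stable} and the compactness of $\Gamma$, some $z'\in\Gamma$ is asymptotic to an iterate of the typical point.

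Suppose $\lambda(\mu)<0$. An ergodic measure of a $C^2$-diffeomorphism with only negative exponents is carried by an attracting periodic orbit \cite[Cor.~S.5.2]{KH}. Choose $r>0$ such that the $2r$-neighborhood of this orbit lies in its basin. Join a point of the orbit to $A$ by a straight line. Its $n$-th image joins the orbit to $A$, so it contains an arc of length $r$ within distance $r$ of the orbit. Hence there is a segment of length $n$ with $z_n$ in that arc and $D_{0,n}\ge r/4$.

Let $s\in[0,n]$ minimize $2^sD_{0,s}$. Then $w_s=1$ and $4^{n-s}\ge2^nD_{0,n}\ge2^nr/4$, so $n-s\to\infty$ with $n$. For large $n$, Lemma \ref{stable} on $[s,n]$ gives a point of $\Gamma$ with an iterate within $4\theta^{n-s-N}<r$ of $z_n$. This point lies in the basin, as required.
\end{proof}

\end{document}
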